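\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ns}[1]{\left\lVert #1\right\rVert_{\dot H^{s}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ground state and critical Sobolev norm]
{The ground state and the critical Sobolev norm for the focusing nonlinear Schr\"odinger equation}
\author{Claude}
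\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the critical Sobolev norm of the ground state is a scattering threshold for the focusing power type Schr\"odinger equation on $\R^3$ when this norm is not tied to a conservation law.
For the norm of the initial data the answer is negative, even among real data: for every intercritical power there are positive, radially decreasing data below the ground state whose solutions blow up. This disproves two conjectures of Holmer, Platte and Roudenko.
For the upper limit of the norm along the flow the answer is positive near the mass-critical power, for radial solutions on the subcritical side and for all $H^1$ solutions on the supercritical side. In this range of powers, it answers a question of Killip, Masaki, Murphy and Visan.
The main new tool is a corrected virial inequality, which replaces a variational characterization of the ground state.
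\end{abstract}
\maketitle

\section{Introduction}
We study the focusing nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}\label{NLS}
 i\partial_tu+\Delta u=-|u|^pu,\qquad (t,x)\in\R^{1+3},
\end{equation}
with $1<p<4$. The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves both the equation and the norm of $\dot H^{s}(\R^3)$, where
\[
 s=s_c:=\frac32-\frac2p .
\]
The powers $p=4/3$ and $p=4$, for which $s=0$ and $s=1$, are called mass-critical and energy-critical. Let $T_+$ be the forward maximal time of a solution $u$. We say that $u$ \emph{scatters} in a space $X$ if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $X$ as $t\to\infty$. The ground state $Q$ is the unique positive radial $H^1$ solution of
\[
 -\Delta Q+Q=Q^{p+1},
\]
and $e^{it}Q$ is a solution of \eqref{NLS} which does not scatter.

At the two critical powers, the size of the ground state in $\dot H^s$ is the scattering threshold. For $s=0$ this is due to Dodson \cite{Do}. For $s=1$, where $Q$ is replaced by the Sobolev optimizer and the norm is measured along the flow, it goes back to Kenig and Merle \cite{KM} in the radial case; see also \cite{KV,SZ}. In both cases the ground state is extremal for an inequality which involves the critical norm, and so the virial functional is positive below it.

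For $0<s<1$, the known sharp criteria \cite{HR,DHR,FXC,DR2} are formulated with the mass, the energy and the kinetic or potential energy. Holmer, Platte and Roudenko \cite{HPR} examined the role of the critical norm for the cubic equation, $p=2$. Using the numerical value of $\norm{Q}_{\dot H^{1/2}}$, they found complex data of smaller norm which blow up. Their simulations showed no such real data, and they made the following conjecture \cite[Conjecture 3]{HPR}.
\begin{quote}
(A) If $p=2$, $u_0$ is real-valued and $\norm{u_0}_{\dot H^{1/2}}<\norm{Q}_{\dot H^{1/2}}$, then the solution with data $u_0$ scatters.
\end{quote}
They also conjectured that, for multiples of a real, strictly decreasing radial profile, scattering gives way to blowup exactly at the value $\norm{Q}_{\dot H^{1/2}}$ \cite[Conjecture 4]{HPR}.

For $-1/2<s<0$, the equation is locally well-posed for radial data in $\dot H^s$. Killip, Masaki, Murphy and Visan \cite{KMMV} considered
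\begin{equation}\label{def:Ec}
 E_c:=\inf\Big\{\limsup_{t\uparrow T_+}\ns{u(t)}\ \Big|\ u\text{ is radial and does not scatter in }\dot H^s\Big\},
\end{equation}
and we use their notion of solution in this setting. They proved that $0<E_c\le\ns Q$ and that the infimum is attained. They left the following question open \cite[(1.4)]{KMMV}.
\begin{quote}
(B) Is $E_c=\ns Q$?
\end{quote}
The obstacle, as they point out, is that $Q$ has no variational characterization in $\dot H^s$. A parallel question in hat-Morrey spaces is raised in \cite{Ma}, where it is also shown that the threshold for the norm at a single time lies strictly below the ground state.

\subsection{Main results}
Our first result disproves (A). It also disproves \cite[Conjecture 4]{HPR}.

\begin{theorem}\label{thm:1}
Let $4/3<p<4$. In every $H^1$ neighborhood of $Q$ there is a smooth, positive, radial, strictly decreasing and exponentially decaying function $u_0$ such that $\ns{u_0}<\ns Q$ and the solution with data $u_0$ blows up in finite time in both time directions.
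\end{theorem}

In contrast, the answer to (B) is affirmative near the mass-critical power.

\begin{theorem}\label{thm:2}
There exists $s_0>0$ such that $E_c=\ns Q$ whenever $-s_0<s<0$.
Moreover, for such $s$, let $u\not\equiv0$ be a global radial solution whose orbit is bounded in $H^{1/2}$ and precompact in $\dot H^s$. If $\sup_t\ns{u(t)}\le\ns Q$, then $u=e^{it}Q$ up to scaling and phase rotation.
\end{theorem}

On the other side of the mass-critical power, no symmetry is needed.

\begin{theorem}\label{thm:3}
There exists $s_0>0$ such that the following holds for $0<s<s_0$. If an $H^1$ solution of \eqref{NLS} satisfies
\[
 \limsup_{t\uparrow T_+}\ns{u(t)}<\ns Q,
\]
then $T_+=\infty$ and $u$ scatters in $H^1$.
\end{theorem}

\begin{remark}
The constant in Theorem \ref{thm:3} is sharp, as $e^{it}Q$ shows. To our knowledge, Theorems \ref{thm:2} and \ref{thm:3} are the first to identify a threshold for $\limsup\ns{u(t)}$ with the ground state for some $s\notin\{0,1\}$.
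\end{remark}

\begin{remark}
Question (B) is posed in \cite{KMMV} in all dimensions $d\ge3$ and for an explicit range of powers, and Theorem \ref{thm:2} settles only part of it. The number $s_0$ comes from compactness arguments and is not explicit. We also use $p\ge1$ in \eqref{eq:corrector}, which excludes the mass-subcritical powers in dimensions $d\ge4$.
\end{remark}

Let us describe the idea. The ground state is not a critical point of the $\dot H^s$ norm on the zero set of the virial functional $V$. Consequently $V$ takes negative values below the norm of $Q$, because its expansion at $Q$ has an uncancelled linear term. This term is of size $O(|s|)$ and, by scale invariance, vanishes in the scaling direction. The latter property allows us to write it, up to quadratic errors with a factor $|s|$, as the time derivative of a bounded quantity. Subtracting this derivative restores positivity. Theorem \ref{thm:1} comes from a related mismatch. The gradient $|\nabla|^{2s}Q$ of the norm decays only polynomially, while the functional that detects the unstable mode is given by an exponentially decaying function.

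Section \ref{sec:2} collects facts about the ground state. In Section \ref{sec:3} we bound $V$ from below, and in Section \ref{sec:4} we derive the corrected virial inequality (Proposition \ref{prop:mono}) and a rigidity result (Proposition \ref{prop:rigid}). The three theorems are proved in Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}. Section \ref{sec:5} depends only on Section \ref{sec:21}.

\section{Preliminaries}\label{sec:2}
We write $\norm\cdot_r$ for the $L^r$ norm, $\ip fg=\Re\int f\bar g\,dx$, and $f=f_1+if_2$ for real and imaginary parts. The Fourier transform is unitary. We use the $L^2$ and $H^1$ Cauchy theory and Strichartz estimates as presented in \cite{Ca}.

\subsection{The ground state}\label{sec:21}
Put $\kappa=3p/4$, so that $\kappa-1=ps/2$, and set
\begin{gather*}
 M(f)=\norm f_2^2,\qquad K(f)=\norm{\nabla f}_2^2,\qquad P(f)=\tfrac2{p+2}\norm f_{p+2}^{p+2},\\
 H=K-P,\qquad V=K-\kappa P=H-(\kappa-1)P.
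\end{gather*}
The mass $M$ and the energy $H$ are conserved. Solutions of finite variance satisfy $\frac{d^2}{dt^2}\norm{xu}_2^2=8V(u)$. In particular $V(Q)=0$ and $H(Q)=(\kappa-1)P(Q)$. By \cite{W1,Kw},
\begin{equation}\label{eq:GN}
 \frac{P(f)}{P(Q)}\le\Big(\frac{K(f)}{K(Q)}\Big)^{\kappa}\Big(\frac{M(f)}{M(Q)}\Big)^{1-p/4},
\end{equation}
with equality only for $f=cQ(\lambda(\cdot-y))$. Let
\[
 L_+=-\Delta+1-(p+1)Q^p,\qquad L_-=-\Delta+1-Q^p,\qquad\Lambda=\tfrac2p+x\cdot\nabla .
\]
Then $L_+Q=-pQ^{p+1}$ and $L_+\Lambda Q=-2Q$. A subscript $*$ refers to the power $p=4/3$. We need the following known facts.
\begin{enumerate}
\item[(Q1)] $L_-\ge0$ and $\ker L_-=\R Q$. The operator $L_+$ has exactly one negative eigenvalue, which is simple, and $\ker L_+=\operatorname{span}\{\partial_jQ\}$ \cite{W2,Kw}.
\item[(Q2)] If $p>4/3$, there are $\mu>0$ and nonzero real radial $Y_1,Y_2\in H^2$ with $L_+Y_1=-\mu Y_2$ and $L_-Y_2=\mu Y_1$ \cite{Gr,CGNT}.
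\item[(Q3)] If $p=4/3$ and $f\in H^1$ is real with $\ip f{Q_*}=0$, then $\ip{L_+f}f\ge0$ \cite{W2}. In case of equality $L_+f\in\R Q_*$, and hence $f\in\operatorname{span}\{\Lambda Q_*,\partial_jQ_*\}$.
\item[(Q4)] If $M(f_n)\to M(Q_*)$ and both $K(f_n)$ and $P_*(f_n)$ tend to $K(Q_*)$, then a subsequence converges to $Q_*$ in $H^1$ after translations and phase rotations \cite{Li,W3}.
\end{enumerate}

\subsection{Powers close to the mass-critical one}
In this subsection and in Sections \ref{sec:3} and \ref{sec:4}, $|s|$ is small and implicit constants do not depend on $s$. By (Q1) and the implicit function theorem in $H^2_{\rm rad}$, the equation $-\Delta f+f=f_+^{p+1}$ has a branch of solutions through $Q_*$. They are positive, so they are the ground states. Together with the comparison principle, this gives
\begin{equation}\label{eq:Qp}
 Q\to Q_*\ \text{ in }H^2\ \text{ as }s\to0,\qquad Q(x)+|\nabla Q(x)|\lesssim e^{-|x|/2}.
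\end{equation}
The linear term mentioned in the introduction is given by
\begin{equation}\label{def:phi}
 \phi:=-\Delta Q-\kappa Q^{p+1}+|\nabla|^{2s}Q=(|\nabla|^{2s}-1)Q-(\kappa-1)Q^{p+1}.
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\norm{\jb x\phi}_2\lesssim|s|$. There is a real radial function $\psi$ such that
\[
 L_+\psi=\phi,\qquad\ip\psi Q=0,\qquad\norm\psi_{H^2}+\norm{\jb x\psi}_2\lesssim|s| .
\]
\end{lemma}
\begin{proof}
For $|s|\le1/16$,
\[
 \big||\eta|^{2s}-1\big|\lesssim|s|(|\eta|^{1/4}+|\eta|^{-1/4}),\qquad
 \big|\nabla|\eta|^{2s}\big|\lesssim|s|(1+|\eta|^{-5/4}).
\]
By \eqref{eq:Qp}, $\jb\eta\widehat Q$ and $\jb\eta\nabla\widehat Q$ are bounded in $L^2\cap L^\infty$. Hence $(|\eta|^{2s}-1)\widehat Q=O(|s|)$ in $H^1$, which gives the bound on $\phi$.

By (Q1) and \eqref{eq:Qp}, $L_+:H^2_{\rm rad}\to L^2_{\rm rad}$ has a uniformly bounded inverse. Set $\psi=L_+^{-1}\phi$. The weighted bound follows from $\psi=(1-\Delta)^{-1}(\phi+(p+1)Q^p\psi)$. Finally, $2\phi$ is the gradient at $Q$ of $V+\ns\cdot^2$, and this functional is constant on the curve $\lambda^{2/p}Q(\lambda\,\cdot)$. Therefore $0=\ip\phi{\Lambda Q}=\ip\psi{L_+\Lambda Q}=-2\ip\psi Q$.
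\end{proof}

By Lemma \ref{lem:psi} and Hardy's inequality, as $s\to0$,
\begin{equation}\label{eq:conv}
 \norm\phi_{\dot H^{-1}}\lesssim|s|,\qquad|\nabla|^{2s}Q\to Q_*\ \text{ in }\dot H^{-1},\qquad\ns Q^2\to M(Q_*).
\end{equation}

For $f\in H^1\setminus\{0\}$, define
\[
 \dd(f)=\inf_{\lambda>0,\ \gamma\in\R,\ y\in\R^3}\norm{\nabla\big(e^{-i\gamma}\lambda^{2/p}f(\lambda\cdot+y)-Q\big)}_2 .
\]
Letting $\lambda\to0$ gives $\dd(f)\le\norm{\nabla Q}_2$. Thus only scales with $\lambda^{2-2s}K(f)\le4K(Q)$ matter, and $\dd$ is continuous. Fix a nonzero, nonnegative, radially nonincreasing $Z\in C_c^\infty$ supported in a ball on which $\Lambda Q_*>0$. The numbers $\ip{\Lambda Q}Z$, $\ip QZ$ and $\ip{\partial_jQ}{\partial_jZ}$ are then bounded below by a positive constant. We impose the conditions
\begin{equation}\label{eq:orth}
 \ip\eps Z=\ip\eps{iZ}=\ip\eps{\partial_jZ}=0\qquad(j=1,2,3).
\end{equation}
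Their Jacobian at $Q$ with respect to $(\lambda,\gamma,y)$ is diagonal and, up to sign, has these numbers as entries. The implicit function theorem therefore yields the usual modulation lemma, uniformly in $s$.

\begin{lemma}\label{lem:mod}
There are $\delta_0,C_0>0$ such that, if $\dd(f)<\delta_0$, then there is a unique $(\lambda,\gamma,y)\in(0,\infty)\times(\R/2\pi\mathbb Z)\times\R^3$ for which
\[
 \eps=e^{-i\gamma}\lambda^{2/p}f(\lambda\cdot+y)-Q
\]
satisfies \eqref{eq:orth} and $\norm{\nabla\eps}_2\le C_0\delta_0$. Moreover $\dd(f)\le\norm{\nabla\eps}_2\le C_0\dd(f)$, and the parameters are $C^1$ in time along an $H^1$ solution.
\end{lemma}

\section{Estimates on the virial functional}\label{sec:3}
For $s\neq0$, let $\A$ be the set of $f\in H^1\setminus\{0\}$ such that
\begin{equation}\label{def:A}
 \ns{e^{ix\cdot\xi}f}^2=\int|\eta+\xi|^{2s}|\widehat f(\eta)|^2\,d\eta\le\ns Q^2
\end{equation}
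for some $\xi\in\R^3$, where we require $\xi=0$ if $s<0$. This set is invariant under scaling, translation and phase rotation. The parameter $\xi$ will account for the momentum of nonradial solutions. We set $\sigma=\frac{3p}{2(p+2)}$, so that $\dot H^\sigma\subset L^{p+2}$.

\subsection{Away from the ground state}
\begin{proposition}\label{prop:far}
For each $\delta>0$ there is $c_\delta>0$ such that, if $0<|s|\le c_\delta$, $f\in\A$ and $\dd(f)\ge\delta$, then $V(f)\ge c_\delta K(f)$.
\end{proposition}
\begin{proof}
Otherwise there are $s_n\to0$ and $f_n,\xi_n$ as in \eqref{def:A} with $\dd(f_n)\ge\delta$ and $V(f_n)\le K(f_n)/n$. Here all objects correspond to $s=s_n$. By scaling we may assume $K(f_n)=K(Q_*)$. Then $\liminf P(f_n)\ge K(Q_*)$.

If $s_n<0$, put $g_n=f_n$ and $h_n=0$. H\"older's inequality gives
\[
 M(g_n)^{1-s_n}\le\norm{f_n}_{\dot H^{s_n}}^2K(f_n)^{-s_n}.
\]
If $s_n>0$, let $\widehat h_n={\bf 1}_{\{|\eta+\xi_n|\le s_n\}}\widehat f_n$ and $g_n=f_n-h_n$. Then
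\[
 M(g_n)\le s_n^{-2s_n}\norm Q_{\dot H^{s_n}}^2,\qquad
 \norm{h_n}_{p+2}\lesssim\norm{e^{ix\cdot\xi_n}h_n}_{\dot H^\sigma}\lesssim s_n^{\sigma-s_n}\to0 .
\]
In both cases $\limsup M(g_n)\le M(Q_*)$ and $K(g_n)+K(h_n)=K(Q_*)$. Since $g_n$ is bounded in $L^2\cap L^6$, we have $P(g_n)-P_*(g_n)\to0$, and so $\liminf P_*(g_n)\ge K(Q_*)$. On the other hand, \eqref{eq:GN} gives
\[
 P_*(g_n)\le K(g_n)\big(M(g_n)/M(Q_*)\big)^{2/3}.
\]
Hence $g_n$ satisfies the assumptions of (Q4), and $K(h_n)\to0$. Thus $\dd(f_n)\to0$ along a subsequence, a contradiction.
\end{proof}

\subsection{Near the ground state}
We first estimate the effect of $\xi$.
\begin{lemma}\label{lem:boost}
For $s>0$ and $\xi\ne0$, put
\[
 a=\ns{e^{ix\cdot\xi}Q}^2-\ns Q^2,\qquad
 b^2=\int\frac{(|\eta+\xi|^{2s}-|\eta|^{2s})^2}{|\eta+\xi|^{2s}}|\widehat Q(\eta)|^2\,d\eta .
\]
Then $a>0$. If $s\log(2+|\xi|)\le1$, then $b^2\lesssim s\log(2+|\xi|)\,a$.
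\end{lemma}
\begin{proof}
Recall that $\ns f^2=C(s)\iint|f(x)-f(y)|^2|x-y|^{-3-2s}\,dx\,dy$, where $C(s)\sim s$ for small $s>0$. Thus
\begin{align*}
 a&=2C(s)\iint Q(x)Q(y)\frac{1-\cos(\xi\cdot(x-y))}{|x-y|^{3+2s}}\,dx\,dy\\
 &\gtrsim s\int_{|z|\le1}\frac{1-\cos(\xi\cdot z)}{|z|^3}\,dz\gtrsim s\log(1+|\xi|^2).
\end{align*}
Let $r_1=|\eta+\xi|$ and $r_2=|\eta|$. By the concavity of the logarithm,
\[
 |\log(r_1/r_2)|\le\log\Big(1+\frac{|\xi|}{\min(r_1,r_2)}\Big)\le(1+r_1^{-1}+r_2^{-1})\log(1+|\xi|).
\]
Also $|r_1^{2s}-r_2^{2s}|\le2s|\log(r_1/r_2)|\max(r_1,r_2)^{2s}$, and $\max(r_1,r_2)^{2s}\lesssim\jb\eta$ by the assumption on $\xi$. Since $\jb\eta\widehat Q$ is bounded in $L^2\cap L^\infty$,
\[
 b^2\lesssim s^2\log^2(1+|\xi|)\int(1+r_1^{-5/2}+r_2^{-5/2})\jb\eta^2|\widehat Q|^2\,d\eta\lesssim s^2\log^2(1+|\xi|).
\]
It remains to note that $\log^2(1+|\xi|)\lesssim\log(2+|\xi|)\log(1+|\xi|^2)$.
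\end{proof}

\begin{proposition}\label{prop:near}
There is $c_1>0$ with the following property. Suppose that $0<|s|\le c_1$, $Q+\eps\in\A$, $\norm{\nabla\eps}_2\le c_1$, and that \eqref{eq:orth} holds. Then
\[
 V(Q+\eps)\ge2\ip\phi\eps+c_1\norm{\nabla\eps}_2^2 .
\]
\end{proposition}
\begin{proof}
Suppose not. Then there are $s_n\to0$ and $\eps_n\neq0$ satisfying \eqref{eq:orth}, with $\rho_n:=\norm{\nabla\eps_n}_2\to0$, such that $Q+\eps_n$ obeys \eqref{def:A} for some $\xi_n$ and
\begin{equation}\label{eq:contra}
 V(Q+\eps_n)-2\ip\phi{\eps_n}\le\rho_n^2/n .
\end{equation}
We pass to subsequences freely and omit the index from $s$, $p$, $Q$ and $\phi$. Put
\[
 m_n(\eta)=|\eta+\xi_n|^{2s},\qquad\nu_n^2=\int m_n|\widehat\eps_n|^2\,d\eta,\qquad\ell_n=-2\ip{|\nabla|^{2s}Q}{\eps_n}.
\]

We first claim that $s\log(2+|\xi_n|)\to0$ and that $m_n\to1$ locally uniformly outside at most one point. This is clear if $\xi_n$ converges. If $|\xi_n|\to\infty$, then $s>0$ and $|\xi_n|^{-2s}m_n\to1$ locally uniformly. Since $\widehat Q+\widehat\eps_n\to\widehat Q_*$ in $L^2_{\rm loc}(\R^3\setminus\{0\})$, \eqref{def:A} and \eqref{eq:conv} give $\limsup|\xi_n|^{2s}\le1$. The claim follows.

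Next we show that
\begin{equation}\label{eq:ell}
 \ell_n\ge(1-o(1))\nu_n^2 .
\end{equation}
If $\xi_n=0$, expanding \eqref{def:A} gives $\ell_n\ge\nu_n^2$. Otherwise it gives, in the notation of Lemma \ref{lem:boost},
\[
 \ell_n\ge a-2b\nu_n+\nu_n^2\ge(1-b^2/a)\nu_n^2,
\]
and $b^2/a\to0$ by the claim. This proves \eqref{eq:ell}. Since $|\ell_n|\lesssim\rho_n$ by \eqref{eq:conv}, we also obtain $\nu_n\to0$.

We have $\norm{\eps_n}_{p+2}^{p+2}\lesssim\nu_n^p\rho_n^2$. For $s<0$ this follows by interpolating $\dot H^\sigma$ between $\dot H^s$ and $\dot H^1$. For $s>0$ it follows from $\norm{\eps_n}_{p+2}^{p+2}\le\norm{e^{ix\cdot\xi_n}\eps_n}_{3p/2}^p\norm{\eps_n}_6^2$ and the embedding $\dot H^s\subset L^{3p/2}$, whose constant is uniform for $0\le s\le1$. Moreover $\int Q^{p-1}|\eps_n|^3\lesssim\rho_n^3$. Set
\[
 \mathcal B(f)=\int Q^p\big((p+1)f_1^2+f_2^2\big)\,dx.
\]
Taylor's formula, \eqref{def:phi} and $V(Q)=0$ now yield
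\begin{equation}\label{eq:taylor}
 V(Q+\eps_n)-2\ip\phi{\eps_n}=\ell_n+\rho_n^2-\kappa\mathcal B(\eps_n)+o(\rho_n^2).
\end{equation}
With \eqref{eq:contra} and \eqref{eq:ell}, this shows that $0\le\ell_n\lesssim\rho_n^2$.

Let $w$ be a weak limit of $\eps_n/\rho_n$ in $\dot H^1$. It satisfies \eqref{eq:orth}. Since $\ell_n/\rho_n\to0$, \eqref{eq:conv} gives $\ip{Q_*}w=0$. By Rellich's theorem and \eqref{eq:Qp}, $\mathcal B(\eps_n/\rho_n)\to\mathcal B_*(w)$. The convergence of $m_n$, weak lower semicontinuity and \eqref{eq:ell} give
\[
 \norm w_2^2\le\liminf\nu_n^2/\rho_n^2\le\liminf\ell_n/\rho_n^2 .
\]
Hence \eqref{eq:contra} and \eqref{eq:taylor} imply $1+\norm w_2^2\le\mathcal B_*(w)$. Thus $w\in H^1\setminus\{0\}$ and, at $p=4/3$,
\[
 \ip{L_+w_1}{w_1}+\ip{L_-w_2}{w_2}\le\norm{\nabla w}_2^2-1\le0 .
\]
By (Q1) and (Q3), $w$ is a real linear combination of $\Lambda Q_*$, $iQ_*$ and the $\partial_jQ_*$. Then \eqref{eq:orth} forces $w=0$, a contradiction.
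\end{proof}

\section{A corrected virial inequality and rigidity}\label{sec:4}
\subsection{The corrected inequality}
Virial estimates are often combined with modulation near $Q$; see for instance \cite{MR,DR1,NS}. The new point here is the correction built from $\psi$.

\begin{proposition}\label{prop:mono}
There are $s_1,c>0$ such that the following holds for $0<|s|<s_1$. Let $u$ be an $H^1$ solution on an interval $I$ with $u(t)\in\A$ for all $t\in I$. Then there is $\Gamma\in C^1(I)$ with $|\Gamma(t)|\lesssim K(u(t))^{s/(s-1)}$ and
\begin{equation}\label{eq:mono}
 V(u(t))+\Gamma'(t)\ge c\,K(u(t))\,\dd(u(t))^2\qquad(t\in I).
\end{equation}
\end{proposition}
\begin{proof}
Fix a small $\delta\in(0,\delta_0)$ with $C_0\delta\le c_1$. On the open set $I_0=\{t:\dd(u(t))<\delta\}$, apply Lemma \ref{lem:mod} and put $v=Q+\eps$, $\rho=\norm{\nabla\eps}_2$ and $\partial_\tau=\lambda^2\partial_t$. Each $X\in\{K,P,H,V\}$ satisfies
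\begin{equation}\label{eq:scale}
 X(v)=\lambda^{2-2s}X(u).
\end{equation}
We have $K(v)\sim1$. Proposition \ref{prop:near} and \eqref{eq:conv} give
\begin{equation}\label{eq:Vlow}
 V(v)\ge c_1\rho^2-C|s|\rho .
\end{equation}
In particular $P(v)\lesssim1$, so that $H(v)=V(v)+O(|s|)$.

Let $\omega=\gamma_\tau-1$, $\alpha=\lambda_\tau/\lambda$ and $\beta=y_\tau/\lambda$. In $H^{-1}+\jb xL^2$ we have
\begin{equation}\label{eq:eps}
 i\eps_\tau-L_+\eps_1-iL_-\eps_2+R=\omega v+i\alpha\Lambda v+i\beta\cdot\nabla v,
\end{equation}
where $|R|\lesssim|\eps|^2+|\eps|^{p+1}$ because $p\ge1$. Pair \eqref{eq:eps} with $Z$, $iZ$ and $i\partial_jZ$. By \eqref{eq:orth} the term $i\eps_\tau$ drops out, and for small $\delta$ we obtain
\[
 |\omega|+|\alpha|+|\beta|\lesssim\rho .
\]
Now pair \eqref{eq:eps} with $\psi$. The term $\omega\ip Q\psi$ vanishes by Lemma \ref{lem:psi}, and $\ip{i\Lambda Q}\psi=\ip{i\partial_jQ}\psi=0$ because $\psi$ is real. Hardy's inequality and $\norm{\jb x\psi}_2\lesssim|s|$ give
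\[
 \int\big(|\eps|+\jb x|\nabla\eps|\big)|\psi|\,dx\lesssim|s|\rho .
\]
The same bound on $\psi$ shows that $\psi=O(|s|)$ in $L^{3/2}\cap L^2$. As $\norm\eps_6\lesssim\rho$, it follows that $|\ip R\psi|\lesssim|s|\rho^2$. Therefore
\begin{equation}\label{eq:corrector}
 \partial_\tau\ip{i\eps}\psi=\ip\phi\eps+O(|s|\rho^2),\qquad|\ip{i\eps}\psi|\lesssim|s|\rho .
\end{equation}

Let $\theta=c_1\delta^2/16$. Take a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,\theta]$ and $0$ on $[2\theta,\infty)$. Define
\[
 \Gamma=-2\lambda^{2s}\chi(H(v))\ip{i\eps}\psi\quad\text{on }I_0,\qquad\Gamma=0\quad\text{on }I\setminus I_0 .
\]
If $\delta/2\le\dd(u(t))<\delta$ and $|s|$ is small, then \eqref{eq:Vlow} gives $H(v)\ge2\theta$. Thus $\Gamma$ vanishes whenever $\dd(u(t))\ge\delta/2$, and $\Gamma\in C^1(I)$. On $I\setminus I_0$, \eqref{eq:mono} follows from Proposition \ref{prop:far}, since $\dd$ is bounded.

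On $I_0$ we have $K(u)\sim\lambda^{2s-2}$, which gives the bound on $\Gamma$. By \eqref{eq:scale} and conservation of energy,
\[
 \partial_\tau\chi(H(v))=(2-2s)\alpha H(v)\chi'(H(v))=O(\rho).
\]
Together with \eqref{eq:corrector}, this yields
\[
 V(u)+\Gamma'=\lambda^{2s-2}\big[V(v)-2\chi(H(v))\ip\phi\eps+O(|s|\rho^2)\big].
\]
If $H(v)\le\theta$, the bracket is at least $(c_1-C|s|)\rho^2$ by Proposition \ref{prop:near}. If $H(v)>\theta$, it is at least $\theta-C|s|$. For small $|s|$, both bounds imply \eqref{eq:mono}.
\end{proof}

\subsection{Compact solutions}
We call a nonzero $H^1$ solution $u$ on $[0,\infty)$ \emph{compact} if, for every sequence $t_n\ge0$, suitable translates of $u(t_n)$ have a subsequence converging in $H^1$.

\begin{proposition}\label{prop:rigid}
Let $0<|s|<s_1$. Let $u$ be a compact solution, radial if $s<0$, with $\sup_{t\ge0}\ns{u(t)}\le\ns Q$. Then $\sup_{t\ge0}\ns{u(t)}=\ns Q$. If $s<0$, then $u=e^{it}Q$ up to scaling and phase rotation.
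\end{proposition}
\begin{proof}
Let $\xi=M(u)^{-1}\Im\int\bar u\nabla u\,dx$, which is zero if $u$ is radial. The Galilean transform
\[
 w(t,x)=e^{-ix\cdot\xi-it|\xi|^2}u(t,x+2t\xi)
\]
is a compact solution with zero momentum, and $w(t)\in\A$ for all $t\ge0$. By compactness and conservation of mass, $K(w(t))$ lies between two positive constants.

We use the virial identity in interaction form, as in \cite{DM}. Let $a\in C_c^\infty(\R^3;\R^3)$ satisfy $a(z)=z$ for $|z|\le1$. Put $a^R=Ra(\cdot/R)$, $j=\Im(\bar w\nabla w)$ and
\[
 J_R(t)=\iint|w(t,y)|^2\,a^R(x-y)\cdot j(t,x)\,dx\,dy .
\]
This is bounded in $t$. The local conservation laws for mass and momentum give, with $a^R$ evaluated at $x-y$ and repeated indices summed,
\begin{align*}
 J_R'={}&\iint2\partial_la^R_k\Big[|w(y)|^2\Re(\partial_l\bar w\,\partial_kw)(x)-j_l(y)j_k(x)\Big]dx\,dy\\
 &-\iint|w(y)|^2\Big[\tfrac p{p+2}\operatorname{div}a^R\,|w(x)|^{p+2}+\tfrac12\Delta\operatorname{div}a^R\,|w(x)|^2\Big]dx\,dy .
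\end{align*}
This expression is invariant under translations of $w$. By compactness and $\int j=0$, it tends to $2M(w)V(w(t))$ as $R\to\infty$, uniformly in $t$. Hence $T^{-1}\int_0^TV(w(t))\,dt\to0$ as $T\to\infty$.

The function $\Gamma$ associated with $w$ is bounded. Averaging \eqref{eq:mono}, we find $t_n$ with $\dd(w(t_n))\to0$. Along a subsequence, translates of $w(t_n)$ converge in $H^1$ to some $f$ with $\dd(f)=0$. By Lemma \ref{lem:mod}, $f$ equals $Q$ up to scaling, translation and phase. Fatou's lemma and Lemma \ref{lem:boost} give
\[
 \liminf_{n\to\infty}\ns{u(t_n)}\ge\ns{e^{ix\cdot\xi}f}\ge\ns Q,
\]
which is the first assertion.

Let $s<0$, so that $w=u$. After scaling, $M(u)=M(Q)$ and $H(u)=H(Q)$. With $k=K(u(0))/K(Q)$, \eqref{eq:GN} gives $H(u)\ge P(Q)(\kappa k-k^\kappa)$. As $\kappa<1$, the right side has its unique minimum $H(Q)$ at $k=1$. So $k=1$ and equality holds in \eqref{eq:GN}. Since $u(0)$ is radial, $u(0)=e^{i\gamma}Q$ for some $\gamma\in\R$.
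\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:5}
In this section $4/3<p<4$ is arbitrary, so $\kappa>1$. We use the following blowup criterion of Duyckaerts and Roudenko \cite{DR2}. We recall its short proof, which relies on an idea of Banica \cite{Ba}.

\begin{lemma}\label{lem:blowup}
Let $u$ be an $H^1$ solution of finite variance with $M(u)=M(Q)$. Put $z(t)=\norm{xu(t)}_2$ and $e(t)=H(u)-H(Q)-z'(t)^2/4$. If
\begin{equation}\label{eq:DR}
 z'(t)<0,\qquad e(t)<0,\qquad P(u(t))>P(Q)
\end{equation}
hold at some time $t=T$, then $T_+<\infty$.
\end{lemma}
\begin{proof}
We have $\min_{b\in\R}K(e^{ib|x|^2}u)=K(u)-(z')^2/4$. By \eqref{eq:GN}, $P(u(t))=P(Q)$ therefore implies $e(t)\ge0$. The virial identity reads
\[
 zz''=4e-4(\kappa-1)\big(P(u)-P(Q)\big).
\]
As long as \eqref{eq:DR} holds after time $T$, both $z'$ and $e$ decrease, and so $P(u)$ cannot reach $P(Q)$. Thus \eqref{eq:DR} holds on $[T,T_+)$, where $0<z(t)\le z(T)+z'(T)(t-T)$.
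\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\mu,Y_1,Y_2$ from (Q2). Since $L_-Y_2\ne0$, the function $Y_2$ is not a multiple of $Q$, and
\[
 -\ip{L_+Y_1}{Y_1}=\mu\ip{Y_1}{Y_2}=\ip{L_-Y_2}{Y_2}>0 .
\]
By (Q1), the form of $L_+$ on real radial $H^1$ functions is nondegenerate and has index one. It is a compact perturbation of the $H^1$ inner product. Hence it is coercive on the $L_+$-orthogonal complement of $Y_1$:
\begin{equation}\label{eq:coer}
 \ip{L_+f}f\gtrsim\norm f_{H^1}^2\qquad\text{if $f$ is real and radial and }\ip f{Y_2}=0 .
\end{equation}
As $\ip{L_+Q}Q<0$, we get $p\ip{Q^{p+1}}{Y_1}=\mu\ip Q{Y_2}\neq0$. Changing the sign of $(Y_1,Y_2)$ if necessary, we assume $\ip{Q^{p+1}}{Y_1}>0$.

The function $Y=Y_1+iY_2$ solves $(-\Delta+1-i\mu)Y=Q^p((p+1)Y_1+iY_2)$, and the right side decays exponentially. Hence $\widehat Y_2$ is smooth, as is $\widehat Q$. On the other hand, $|\eta|^{2s}\widehat Q$ is not smooth at the origin, since $\widehat Q(0)>0$ and $0<2s<2$. Therefore $Q$, $Y_2$ and $|\nabla|^{2s}Q$ are linearly independent. Choose a real radial $h\in C_c^\infty$ with
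\[
 \ip hQ=0,\qquad\ip h{Y_2}=\ip{Y_1}{Y_2},\qquad\ip h{|\nabla|^{2s}Q}=-1 .
\]
For small $\delta>0$, let $u_0=b_\delta(Q+\delta h)$, where $b_\delta=1+O(\delta^2)$ is chosen so that $M(u_0)=M(Q)$. Then
\begin{equation}\label{eq:data}
 \ns{u_0}^2=\ns Q^2-2\delta+O(\delta^2),\qquad H(u_0)-H(Q)\le C_1\delta^2 .
\end{equation}
The second estimate holds because the gradient of $H$ at $Q$ is $-2Q$. Since $Q'(r)\le-cr$ on bounded intervals, $u_0$ is positive and strictly decreasing for small $\delta$.

Let $g$ solve the linearized equation
\[
 \partial_tg_1=L_-g_2,\qquad\partial_tg_2=-L_+g_1,\qquad g(0)=h .
\]
The function $f=g-\cosh(\mu t)Y_1-i\sinh(\mu t)Y_2$ is another solution. We have $\partial_t\ip{f_1}{Y_2}=\mu\ip{f_2}{Y_1}$ and $\partial_t\ip{f_2}{Y_1}=\mu\ip{f_1}{Y_2}$. Both quantities vanish at $t=0$, and so for all $t$. The sum $\ip{L_+f_1}{f_1}+\ip{L_-f_2}{f_2}$ is conserved. By \eqref{eq:coer} and $L_-\ge0$, $f_1$ is bounded in $H^1$. Consequently
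\begin{equation}\label{eq:zeta}
 \zeta(t):=\ip{Q^{p+1}}{g_1(t)}=\cosh(\mu t)\ip{Q^{p+1}}{Y_1}+O(1)\to+\infty\quad\text{as }t\to\infty .
\end{equation}

Fix $T>0$. Since $p\ge1$, the flow is locally Lipschitz in $H^1$. For small $\delta$, the solution $u$ with data $u_0$ thus exists on $[0,T]$, and $w=e^{-it}u-Q$ is $O_T(\delta)$ in $H^1$. The difference $w-\delta g$ solves the linearized equation with data $O(\delta^2)$ in $L^2$ and with a source $O_T(\delta^2)$ in $L^{(p+2)/(p+1)}$. Strichartz' and Gronwall's inequalities give $\norm{w-\delta g}_2=O_T(\delta^2)$. Hence, on $[0,T]$,
\[
 P(u)=P(Q)+2\delta\zeta+O_T(\delta^2),\qquad V(u)=-2(\kappa-1)\delta\zeta+O_T(\delta^2).
\]
Since $u_0$ is real, $z'(0)=0$. Integrating $(z^2)''=8V(u)$, we find
\[
 z'(T)=-\frac{8(\kappa-1)\delta}{\norm{xQ}_2}\int_0^T\zeta(t)\,dt+O_T(\delta^2).
\]
The constant $C_1$ in \eqref{eq:data} is independent of $T$. By \eqref{eq:zeta}, we may choose first $T$ large and then $\delta$ small so that $z'(T)<-2\sqrt{C_1}\,\delta$ and $P(u(T))>P(Q)$. Then \eqref{eq:DR} holds at $t=T$, and $T_+<\infty$. Blowup for negative time follows from $u(-t)=\overline{u(t)}$.
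\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:6}
We start from the following existence result, stated here in dimension three.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{KMMV}}]\label{thm:KMMV}
Let $(9+\sqrt{481})/25<p<4/3$. There is a nonzero global radial solution $u_c\in C\cap L^\infty(\R;H^{1/2})$ whose orbit is precompact in $\dot H^s$ and which satisfies $\limsup_{t\to\infty}\ns{u_c(t)}=E_c$.
\end{theorem}

To apply Proposition \ref{prop:rigid}, we need more regularity. We obtain it by splitting time differences of the solution into incoming and outgoing waves, a decomposition used for similar purposes in \cite{Ta,KTV,KMMV}.

\begin{lemma}\label{lem:reg}
Let $1<p<4/3$. Let $u$ be a global radial solution whose orbit is bounded in $H^{1/2}$ and precompact in $\dot H^s$. Then the orbit is bounded in $H^2$ and precompact in $H^1$.
\end{lemma}
\begin{proof}
Constants here may depend on $u$ and $p$. By interpolation the orbit is precompact in $L^2$, so it suffices to prove the $H^2$ bound. Since $H^{1/2}\subset L^3$, the function $|u|^pu$ is bounded in $L^{3/(p+1)}$, and $6/5<3/(p+1)<2$. By Strichartz' estimate, all $L^2$-admissible norms of $u$ are uniformly bounded on unit intervals $I$. In particular $u$ is the usual $L^2$ solution.

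For $h>0$, put $w=u(\cdot+h)-u$, $G=(i\partial_t+\Delta)w$ and $D=\sup_t\norm{w(t)}_2$. Lipschitz dependence in the $L^2$ theory gives $\norm w_{L^2(I;L^6)}\lesssim D$. Also $|G|\lesssim(|u|^p+|u(\cdot+h)|^p)|w|$.

The map $f\mapsto\tilde f(r)=\sqrt{2\pi}\,rf(|r|)$ is unitary from $L^2_{\rm rad}(\R^3)$ onto the odd functions in $L^2(\R)$, and it turns $\Delta$ into $\partial_r^2$. Thus $\tilde u$ is bounded in $H^{1/2}(\R)$, and so in $L^q(\R)$ for $2\le q<\infty$. Fix $a\in(1,p)$ and $q\ge3$ with $(p-a)q\ge2$. Then $|x|^a|u|^p$ is bounded in $L^q(\{|x|>1\})$, and H\"older's inequality gives
\[
 \norm{\jb x^a|u|^pw}_2\lesssim(1+\norm u_{3p}^p)(\norm w_2+\norm w_6).
\]
The pair $(q_1,3p)$ with $p/q_1=\kappa-\frac12$ is admissible. Hence
\begin{equation}\label{eq:G}
 \big\|\jb r^a\tilde G\big\|_{L^{1/\kappa}(I;L^2)}\lesssim D,
\end{equation}
uniformly in $I$ and $h$. Note that $\kappa<1$.

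Let $N\ge1$. Let $\Pi_\pm$ be the Fourier multipliers on $\R$ with symbols $\varphi(\pm\eta/N)$, where $\varphi$ is smooth, $\varphi=0$ on $(-\infty,1]$ and $\varphi=1$ on $[2,\infty)$. We claim that
\begin{equation}\label{eq:prop}
 \big\|{\bf 1}_{\{r>0\}}\Pi_+e^{-it\partial_r^2}\jb r^{-a}\big\|_{L^2\to L^2}\lesssim\jb{Nt}^{-a}\qquad(t>0).
\end{equation}
We may assume $Nt\ge1$. Inputs supported in $\{|r'|\ge Nt\}$ are handled by the weight. For $r>0$ and $|r'|\le Nt$, the phase of the kernel
\[
 \int e^{i((r-r')\eta+t\eta^2)}\varphi(\eta/N)\,d\eta
\]
has derivative at least $r+t\eta$. Repeated integration by parts bounds the kernel by $C_k(r+Nt)^{-k}$ for every $k$. This proves \eqref{eq:prop}.

Duhamel's formula gives
\[
 \tilde w(t_0)=e^{-iT\partial_r^2}\tilde w(t_0+T)+i\int_0^Te^{-it\partial_r^2}\tilde G(t_0+t)\,dt .
\]
Apply ${\bf 1}_{\{r>0\}}\Pi_+$ and let $T\to\infty$. The first term tends to zero by \eqref{eq:prop} and precompactness in $L^2$. By \eqref{eq:G} and H\"older's inequality on unit intervals,
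\[
 \norm{{\bf 1}_{\{r>0\}}\Pi_+\tilde w(t_0)}_2\lesssim\int_0^\infty\jb{Nt}^{-a}\big\|\jb r^a\tilde G(t_0+t)\big\|_2\,dt\lesssim N^{\kappa-1}D .
\]
The same argument backward in time applies to ${\bf 1}_{\{r<0\}}\Pi_+$, and $\Pi_-$ is covered by oddness. Since $\partial_tu$ is bounded in $H^{-2}$, the remaining part $(1-\Pi_+-\Pi_-)\tilde w$ has norm at most $C_Nh$. Thus $D\le CN^{\kappa-1}D+C_Nh$. Fixing $N$ large, we obtain $D\lesssim h$.

Hence $\partial_tu$ is bounded in $L^2$. Now use $-\Delta u=i\partial_tu+|u|^pu$. Since $L^{3/(p+1)}\subset H^{-1}$, $u$ is bounded in $H^1$. Then $|u|^pu$ is bounded in $L^2$, and so $u$ is bounded in $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $s_0\le s_1$ so small that Theorem \ref{thm:KMMV} applies. The second assertion follows from Lemma \ref{lem:reg} and Proposition \ref{prop:rigid}.

By Lemma \ref{lem:reg}, $u_c(t_n)$ converges in $H^1$ for some $t_n\to\infty$. The limit is nonzero by conservation of mass. Let $u$ be the solution with this limit as data. Then $u_c(t_n+t)\to u(t)$ in $H^1$ for every $t$. Hence $u$ is radial and compact, and Fatou's lemma gives $\sup_t\ns{u(t)}\le E_c\le\ns Q$. By Proposition \ref{prop:rigid}, $E_c=\ns Q$.
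\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:7}
We need a scattering criterion of the type used in \cite{Ta,DM}.

\begin{lemma}\label{lem:crit}
Let $4/3<p<4$ and $B>0$. There are $\eta,T>0$ with the following property. If a solution $u$ on $[0,\infty)$ satisfies $\sup_t\norm{u(t)}_{H^1}\le B$ and does not scatter in $H^1$, then
\begin{equation}\label{eq:window}
 \max_{t\le t'\le t+T}\norm{u(t')}_{p+2}\ge\eta
\end{equation}
for all sufficiently large $t$.
\end{lemma}
\begin{proof}
Let $v(t)=e^{i(t-t_0)\Delta}u(t_0)$, $X=L^{5p/2}_{t,x}$ and $S=L^{10/3}_tW^{1,10/3}_x$. On intervals starting at $t_0$, Strichartz' estimate gives
\[
 \norm u_S\lesssim B+\norm u_X^p\norm u_S,\qquad\norm u_X\le\norm v_X+C\norm u_X^p\norm u_S .
\]
Since $p>1$, a continuity argument shows that $u$ scatters if $\norm v_{X([t_0,\infty))}$ is small in terms of $B$. The function $v$ is $O(B)$ in $L^q_tL^r_x$ whenever $q\ge2$, $r<\infty$ and $\frac12\le\frac2q+\frac3r\le\frac32$. The exponents of $X$ lie in the interior of this range. By interpolation, $u$ scatters if $\sup_{t\ge t_0}\norm{v(t)}_{p+2}$ is small in terms of $B$.

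Suppose that \eqref{eq:window} fails with $t=t_0-T$ for arbitrarily large $t_0$. Write
\[
 v(t)=e^{it\Delta}u(0)+i\Big(\int_0^{t_0-T}+\int_{t_0-T}^{t_0}\Big)e^{i(t-t')\Delta}(|u|^pu)(t')\,dt',\qquad t\ge t_0 .
\]
The first term tends to zero in $L^{p+2}$ as $t_0\to\infty$. The first integral is a difference of two free waves, so its $L^2$ norm is at most $2B$. By the dispersive estimate it is $O_B(T^{-1/2})$ in $L^\infty$. The second integral is $O(T^{1-\sigma}\eta^{p+1})$ in $L^{p+2}$, because $\sigma<1$. If $T$ is large and then $\eta$ is small, it follows that $u$ scatters.
\end{proof}

The next lemma is a minimal element argument in the spirit of \cite{KM,DHR,DR2}. We use weak limits, which preserve the bound on the critical norm.

\begin{lemma}\label{lem:min}
Let $4/3<p<4$. Suppose that a solution on $[0,\infty)$ satisfies
\begin{equation}\label{eq:class}
 \sup_{t\ge0}\norm{u(t)}_{H^1}\le B,\qquad\sup_{t\ge0}\ns{u(t)}\le A
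\end{equation}
and does not scatter in $H^1$. Then there is a compact solution satisfying \eqref{eq:class}.
\end{lemma}
\begin{proof}
The flow is weakly continuous in the following sense. If solutions $u_n$ satisfy \eqref{eq:class} and $u_n(0)\rightharpoonup f$ in $H^1$, then the solution $U$ with data $f$ satisfies \eqref{eq:class}, and $u_n(t_n)\rightharpoonup U(t)$ whenever $t_n\to t$. Indeed, $\partial_tu_n$ is bounded in $H^{-1}$. By the Arzel\`a--Ascoli and Rellich theorems, every subsequence has a limit point which solves \eqref{NLS} in $L^\infty H^1$, and uniqueness holds in this class \cite[Section 4.2]{Ca}.

Let $\N$ be the set of solutions which satisfy \eqref{eq:class}, and \eqref{eq:window} for all $t\ge0$. It is invariant under space translations and forward time translations. By Lemma \ref{lem:crit}, it contains a time translate of each non-scattering solution obeying \eqref{eq:class}. Let $m=\inf_{\N}M$.

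We claim that, if $u_n\in\N$ and $M(u_n)\to m$, then suitable translates of $u_n(0)$ have a subsequence converging in $L^2$ to the data of an element of $\N$. By \eqref{eq:window} and the vanishing lemma of \cite{Li}, there are $c>0$, times $t_n^k\in[kT,(k+1)T]$ and points $x_n^k$ such that
\[
 \norm{u_n(t_n^k)}_{L^2(|x-x_n^k|\le1)}\ge c\qquad(k=0,1,2,\dots).
\]
After a diagonal extraction, $t_n^k\to t^k$ and $u_n(0,\cdot+x_n^k)\rightharpoonup U^k(0)$ for each $k$, where $U^k$ is a solution obeying \eqref{eq:class}. We may also assume that each difference $x_n^k-x_n^l$ converges or tends to infinity. Write $k\sim l$ in the former case; then $U^l$ is a translate of $U^k$.

Weak continuity gives $\norm{U^k(t^k)}_{L^2(|x|\le1)}\ge c$, and so $M(U^k)\ge c^2$. The masses of pairwise inequivalent $U^k$ sum to at most $m$. Hence there are finitely many classes, and the class of some $k$ is infinite. For this $k$, $\norm{U^k(t^l)}_{p+2}\gtrsim c$ for infinitely many $l$. Thus $U^k$ does not scatter, and $M(U^k)\ge m$. By conservation of mass, the weak convergence $u_n(t_n,\cdot+x_n^k)\rightharpoonup U^k(t)$ is then strong in $L^2$, and so in $L^{p+2}$, whenever $t_n\to t$. Therefore $U^k\in\N$, and the claim follows.

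By the claim, $\N_m=\{u\in\N:M(u)=m\}$ is nonempty. Along the subsequences given by the claim, $P$ converges and $K$ is lower semicontinuous. Hence $H$ attains its minimum over $\N_m$ at some $U$. Given $t_n\ge0$, apply the claim to $U(t_n+\cdot)$. The limit belongs to $\N_m$, so its energy is at least $H(U)$. Thus $K$ converges too, and the convergence holds in $H^1$. This shows that $U$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We may assume $u\not\equiv0$ and, after a time translation, that
\[
 A:=\sup_{0\le t<T_+}\ns{u(t)}<\ns Q .
\]
Then $u(t)\in\A$. Proposition \ref{prop:far}, \eqref{eq:scale} and \eqref{eq:Vlow} give $V(u(t))\ge-Cs^2K(u(t))$. For small $s>0$, it follows that
\[
 \kappa H(u)=V(u(t))+(\kappa-1)K(u(t))\ge\Big(\frac{ps}2-Cs^2\Big)K(u(t))\ge\frac s2K(u(t)).
\]
Thus $u$ is bounded in $H^1$, and $T_+=\infty$. If $u$ did not scatter, Lemma \ref{lem:min} would give a compact solution $U$ with $\sup_{t\ge0}\ns{U(t)}\le A<\ns Q$. This contradicts Proposition \ref{prop:rigid}.
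\end{proof}

\end{document}
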